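\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\pp}{\partial}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Dimension gap for Anosov representations by comparison of volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ledrappier and Lessa on the Minkowski codimension of minimal sets of Zariski dense Anosov representations in flag spaces. It compares the volume of a box in a space of two-step flags with the volumes of its two images in Grassmannians. The argument uses neither random walks nor a variational principle, it improves the gap, and for limit sets it does not need Zariski density.
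\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let \(\G\) be an infinite group with a finite symmetric generating set \(\Sigma\) and word length \(|\cdot|\), and let \(\rho:\G\to\SL(d,\R)\) be a representation, \(d\ge 2\). We write \(s_1(\g)\ge\dots\ge s_d(\g)\) for the singular values of \(\rho(\g)\), and \(\g f\) for the image of a flag \(f\) under \(\rho(\g)\). Given \(P\subset\{1,\dots,d-1\}\), one says that \(\rho\) is \emph{\(P\)-Anosov} if, for some \(c>0\),
\begin{equation}\label{anosov}
\frac{s_p(\g)}{s_{p+1}(\g)}>c\exp(c|\g|)\qquad(\g\in\G,\ p\in P).
\end{equation}
The notion goes back to Labourie \cite{Lab06}; for this form of the definition see \cite{KLP18}, \cite{BPS19}.

For non-empty \(Q\subset\{1,\dots,d-1\}\), let \(\F_Q\) be the manifold of flags \((V_p)_{p\in Q}\) in \(\R^d\) with \(\dim V_p=p\). We give it an \(\SO(d)\)-invariant Riemannian metric. If \(N(\La,\e)\) is the least number of balls of radius \(\e\) that cover \(\La\subset\F_Q\), the \emph{Minkowski dimension} of \(\La\) is
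\[\dim_M(\La)=\limsup_{\e\to0}\frac{\log N(\La,\e)}{\log(1/\e)}.\]
A \emph{minimal set} is a minimal non-empty closed \(\G\)-invariant set. The purpose of this note is to give a direct proof of the following result. Its first assertion is the main theorem of Ledrappier and Lessa \cite[Theorem 1.1]{LL25}.

\begin{theorem}[Gap for minimal sets]\label{main}
Suppose that \(\rho\) is \(P\)-Anosov and that \(\rho(\G)\) is Zariski dense in \(\SL(d,\R)\). Put \(M=\#(P\cap Q)\). Then every minimal set \(\La\subset\F_Q\) satisfies
\[\dim_M(\La)\le\dim\F_Q-\frac{M-1}{2}.\]
When \(M\ge1\), one can replace \(M-1\) by \(\max(P\cap Q)-\min(P\cap Q)\ge M-1\).
\end{theorem}

Only the two extreme elements of \(P\cap Q\) play a role. For non-empty \(I\subset P\), denote by \(\La_I\subset\F_I\) the limit set, that is, the image of the boundary map recalled in section \ref{boundary}. In section \ref{reduction} we deduce theorem \ref{main} from the next estimate, in which there is no assumption on the Zariski closure.

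\begin{theorem}[Gap for two-step limit sets]\label{core}
Let \(I=\{p,q\}\) with \(p<q\), and suppose that \(\rho\) is \(I\)-Anosov. There is \(C>0\) such that, for all small \(\e>0\),
\[N(\La_I,\e)\le C\,\e^{-\dim\F_I+(q-p)/2}\log(1/\e).\]
\end{theorem}

The same reduction gives a sharper form of \cite[Theorem 1.2]{LL25}.

\begin{corollary}\label{limitsets}
If \(P\ne\emptyset\) and \(\rho\) is \(P\)-Anosov, then
\[\dim_M(\La_P)\le\dim\F_P-\frac{\max P-\min P}{2}.\]
\end{corollary}

For \(P=\{1,d-1\}\) and \(d\ge3\), the codimension is thus at least \((d-2)/2\), where \cite{LL25} gives \(1/2\). For \(d=3\) both results give \(\dim_M(\La_P)\le5/2\).

\subsection{Strategy of the proof of theorem \ref{core}}

\subsubsection{Volumes}

For non-empty \(I\subset\{1,\dots,d-1\}\), let \(S(I)\) be the set of pairs \((i,j)\) such that \(1\le i\le p<j\le d\) for some \(p\in I\). Then \(\#S(I)=\dim\F_I\). Define
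\[v_I(\g)=\prod_{(i,j)\in S(I)}\frac{s_j(\g)}{s_i(\g)},\qquad \tau(\g)=\frac{s_d(\g)}{s_1(\g)}.\]
In section \ref{boxes} we attach to \(\g\) a box in \(\F_I\) whose sides are proportional to the factors of \(v_I(\g)\). So \(v_I(\g)\) measures its volume and \(\tau(\g)\) its shortest side. When \(I=\{p\}\) we write \(S_p\) and \(v_p\).

\begin{lemma}[Comparison]\label{comparison}
For \(p<q\) one has \(v_{\{p,q\}}^2\le\tau^{q-p}\,v_p\,v_q\).
\end{lemma}

\begin{proof}
Since \(S(\{p,q\})=S_p\cup S_q\), the quotient \(v_{\{p,q\}}^2/(v_pv_q)\) is the product of the ratios \(s_j/s_i\le1\) over the symmetric difference of \(S_p\) and \(S_q\). This set contains \((1,m)\) and \((m,d)\) for \(p<m\le q\). Hence the quotient is at most
\[\prod_{p<m\le q}\frac{s_m}{s_1}\cdot\frac{s_d}{s_m}=\tau^{q-p}.\qedhere\]
\end{proof}

\subsubsection{Packing and covering}

We need two more estimates. The first holds because boxes in a Grassmannian have bounded overlap.

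\begin{proposition}[Packing]\label{packing}
If \(\rho\) is \(\{p\}\)-Anosov, there is \(C>0\) such that
\[\sum_{|\g|=n}v_p(\g)\le C\qquad\text{for all }n\ge0.\]
\end{proposition}

The second comes from covering the limit set by the boxes whose shortest side is about \(\e\). Put
\[A=\max_{\sigma\in\Sigma}\frac1{\tau(\sigma)},\qquad \G_\e=\{\g\in\G:\ \e\le\tau(\g)<A\e\}.\]

\begin{proposition}[Covering]\label{covering}
If \(\rho\) is \(I\)-Anosov, there is \(C>0\) such that, for all small \(\e>0\),
\[N(\La_I,\e)\le C\,\e^{-\dim\F_I}\sum_{\g\in\G_\e}v_I(\g).\]
\end{proposition}

\subsubsection{Proof of theorem \ref{core} assuming propositions \ref{packing} and \ref{covering}}

Since \(\tau\le s_{p+1}/s_p\), inequality (\ref{anosov}) shows that the elements of \(\G_\e\) have length at most \(n_\e=c^{-1}\log(1/(c\e))\). By lemma \ref{comparison} and the inequality \(\sqrt{v_pv_q}\le v_p+v_q\),
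\[\sum_{\g\in\G_\e}v_I(\g)\le(A\e)^{(q-p)/2}\sum_{|\g|\le n_\e}\bigl(v_p(\g)+v_q(\g)\bigr).\]
The last sum is \(O(\log(1/\e))\), by proposition \ref{packing} applied to \(p\) and to \(q\). Proposition \ref{covering} now gives the theorem.\qed

\subsection{Related facts}

The proof in \cite{LL25} has three stages. The Lyapunov dimension of every random walk is bounded by means of the Poisson boundary and an inequality for Furstenberg entropy. A variational principle, which extends work of Jiao, Li, Pan and Xu \cite{JLPX23}, transfers this bound to the Falconer dimension; it relies on Zariski density and on a construction of free semigroups. Finally, a covering argument bounds the Minkowski dimension. Here proposition \ref{packing} removes the need for random walks and for the variational principle. The latter is of independent interest, and we do not reprove it.

The idea that each Anosov index alone limits the growth of the group, and that these limits should be averaged, is due to Ledrappier and Lessa. Proposition \ref{packing} is a counting analogue of their entropy bound \cite[Lemma 3.2]{LL25}, and lemma \ref{comparison} takes the place of the induction in the proof of \cite[Proposition 3.1]{LL25}. Proposition \ref{covering} is a simple case of the covering by ellipsoids used in \cite{Fal88}, \cite[Theorem B]{PSW23} and \cite[Section 5]{LL25}.

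The method behind proposition \ref{packing} is Sullivan's shadow argument \cite{Sul79}, applied to the rotation invariant measure. Pozzetti, Sambarino and Wienhard bound critical exponents of Anosov groups by means of general conformal measures \cite[Theorem C]{PSW23}, and the multiplicity of shadows in higher rank is studied by Kim, Oh and Wang \cite{KOW23}. Yao \cite{Yao26} uses volumes of ellipsoids to show that, for \(d\ge3\), a projective Anosov limit set has Hausdorff dimension less than \(d-1\).

None of these results is used below. Apart from basic facts on hyperbolic groups, we quote only the existence of boundary maps, theorem \ref{maps}, which is also the starting point of \cite{LL25}.

\section{Boxes and proof of theorem \ref{main}}

In this section \(\rho\) is \(P\)-Anosov and \(I\) is a non-empty subset of \(P\).

\subsection{Boundary maps}\label{boundary}

If \(s_r(\g)>s_{r+1}(\g)\), let \(U_r(\g)\) be the span of the \(r\) longest axes of the image of the unit ball under \(\rho(\g)\). For \(p\in P\), both \(U_p(\g)\) and \(U_{d-p}(\g)\) are defined for all but finitely many \(\g\), by (\ref{anosov}) applied to \(\g\) and \(\g^{-1}\).

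The following is standard. See \cite{KLP18} or \cite[Theorem 3.2]{BPS19} for hyperbolicity, \cite[Proposition 4.9]{BPS19} for the maps and (2), and \cite{GGKW17} or \cite[Proposition 30.3]{Can21} for (1).

\begin{theorem}\label{maps}
The group \(\G\) is word hyperbolic. For \(p\in P\) and \(r\in\{p,d-p\}\) there are continuous equivariant maps \(\xi^r:\pp\G\to\Gr(r,\R^d)\) on its Gromov boundary such that:
\begin{enumerate}
\item if \(\g_n\in\G\) converges to \(x\in\pp\G\), then \(U_r(\g_n)\to\xi^r(x)\);
\item if \(x\ne y\), then \(\xi^p(x)\oplus\xi^{d-p}(y)=\R^d\).
\end{enumerate}
\end{theorem}

By (1), \(\xi^r(x)\subset\xi^{r'}(x)\) for \(r\le r'\). So \(\xi_I=(\xi^p)_{p\in I}\) takes values in \(\F_I\), and we set \(\La_I=\xi_I(\pp\G)\). We call a flag \((V_p)_{p\in I}\) \emph{transverse to} \(y\in\pp\G\) if \(V_p\cap\xi^{d-p}(y)=\{0\}\) for every \(p\in I\). Since \(\xi^p(x)\) and \(\xi^{d-p}(x)\) are nested and non-zero, (2) gives
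\begin{equation}\label{transverse}
\xi_I(x)\text{ is transverse to }y\iff x\ne y.
\end{equation}

Recall that \(\G\cup\pp\G\) is compact and metrizable, and that every point of \(\pp\G\) is the end of a geodesic ray starting at the identity \(e\). We use two further facts (see \cite[Chapitre 7]{GdlH90}). In the first, \((\g,\eta)=\frac12(|\g|+|\eta|-|\g^{-1}\eta|)\) is the Gromov product.
\begin{itemize}
\item[(H1)] If \(\g_n\to x\in\pp\G\) and \((\g_n,\eta_n)\to\infty\), then \(\eta_n\to x\).
\item[(H2)] If \(\eta_n\in\G\) and \(z_n\in\pp\G\) are joined by a geodesic ray passing through \(e\), then \(\eta_n\) and \(z_n\) cannot converge to the same point of \(\pp\G\).
\end{itemize}

\subsection{Boxes}\label{boxes}

Let \(E_p\) be the span of the first \(p\) vectors of the standard basis. Identify \(\R^{S(I)}\) with the space of \(d\times d\) matrices \(X\) such that \(X_{ji}=0\) unless \((i,j)\in S(I)\). The usual chart
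\[\varphi(X)=\bigl((\id+X)E_p\bigr)_{p\in I}\]
is a diffeomorphism from \(\R^{S(I)}\) onto the open set \(\Omega\subset\F_I\) of flags with \(V_p\cap E_p^\perp=\{0\}\) for all \(p\in I\). For \(R>0\) put \(K_R=\varphi([-R,R]^{S(I)})\).

For each \(\g\) choose a singular value decomposition \(\rho(\g)=k_\g a_\g l_\g\), with \(k_\g,l_\g\in\SO(d)\) and \(a_\g=\diag(s_1(\g),\dots,s_d(\g))\). Whenever \(s_p(\g)>s_{p+1}(\g)\),
\begin{equation}\label{axes}
U_p(\g)=k_\g E_p,\qquad U_{d-p}(\g^{-1})=l_\g^{-1}E_p^\perp.
\end{equation}
The \emph{box} of \(\g\) of size \(R\) is \(B_I(\g,R)=k_\g a_\g K_R\). Since \(a_\g\varphi(X)=\varphi(a_\g Xa_\g^{-1})\),
\begin{equation}\label{rectangle}
B_I(\g,R)=k_\g\,\varphi\Bigl(\Bigl\{X:\ |X_{ji}|\le R\,\frac{s_j(\g)}{s_i(\g)}\text{ for all }(i,j)\in S(I)\Bigr\}\Bigr).
\end{equation}
Thus the box is an isometric copy of the image under \(\varphi\) of a rectangle. This rectangle has volume \((2R)^{\dim\F_I}v_I(\g)\) and lies in the fixed cube \([-R,R]^{S(I)}\).

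\begin{lemma}\label{boxlemma}
Suppose that \(\g_n^{-1}\to y\in\pp\G\) and that \(f_n\to f\) in \(\F_I\).
\begin{enumerate}
\item[(a)] The flag \(f\) is transverse to \(y\) if and only if there is \(R\) such that \(\g_nf_n\in B_I(\g_n,R)\) for all large \(n\).
\item[(b)] If \(f\) is transverse to \(y\) and \(\g_n\to x\), then \(\g_nf_n\to\xi_I(x)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inclusion says that \(l_{\g_n}f_n\in K_R\). The sets \(K_R\) are compact and their interiors exhaust \(\Omega\). So a suitable \(R\) exists exactly when all accumulation points of \(l_{\g_n}f_n\) lie in \(\Omega\). These points are the flags \(lf\), where \(l\) is an accumulation point of \(l_{\g_n}\) in \(\SO(d)\). For any such \(l\), (\ref{axes}) and theorem \ref{maps}(1) give \(l^{-1}E_p^\perp=\xi^{d-p}(y)\) for \(p\in I\). Hence \(lf\in\Omega\) if and only if \(f\) is transverse to \(y\).

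(b) Take \(R\) as in (a). By (\ref{anosov}) and (\ref{rectangle}), the diameter of \(B_I(\g_n,R)\) tends to \(0\). For large \(n\) this box contains both \(\g_nf_n\) and \(k_{\g_n}\varphi(0)=(U_p(\g_n))_{p\in I}\), and the latter tends to \(\xi_I(x)\).
\end{proof}

\subsection{Proof of theorem \ref{main} and corollary \ref{limitsets} assuming theorem \ref{core}}\label{reduction}

There is nothing to prove if \(M\le1\). Otherwise let \(p=\min(P\cap Q)\), \(q=\max(P\cap Q)\) and \(I=\{p,q\}\). The projection \(\pi:\F_Q\to\F_I\) is a smooth fibre bundle of compact manifolds, so the preimage of an \(\e\)-ball is covered by \(O(\e^{\dim\F_I-\dim\F_Q})\) balls of radius \(\e\). Theorem \ref{core} therefore gives
\begin{equation}\label{preimage}
\dim_M\bigl(\pi^{-1}(\La_I)\bigr)\le\dim\F_Q-\frac{q-p}{2}.
\end{equation}
Taking \(Q=P\) proves corollary \ref{limitsets}, because \(\pi(\La_P)=\La_I\).

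Now let \(\rho(\G)\) be Zariski dense and let \(\La\subset\F_Q\) be minimal. We check that \(\La\subset\pi^{-1}(\La_I)\) by the usual argument (cf.\ \cite{Ben97}). Choose \(\g_n\) with \(\g_n\to x\in\pp\G\) and \(\g_n^{-1}\to y\in\pp\G\), and choose \(f\in\pi(\La)\). The set of \(g\in\SL(d,\R)\) for which \(gf\) is transverse to \(y\) is non-empty and Zariski open, so it meets \(\rho(\G)\). Moving \(f\) in its orbit, we may assume that \(f\) is transverse to \(y\). Then \(\g_nf\to\xi_I(x)\) by lemma \ref{boxlemma}(b), and so \(\xi_I(x)\in\pi(\La)\). The closed invariant set \(\La\cap\pi^{-1}(\La_I)\) is thus non-empty, and it equals \(\La\) by minimality. Theorem \ref{main} follows from (\ref{preimage}), since \(q-p\ge M-1\).\qed

\section{Overlap of boxes and proof of proposition \ref{packing}}

Here \(I=\{p\}\), so that \(\F_I=\Gr(p,\R^d)\), and we write \(B(\g)=B_I(\g,1)\).

\begin{lemma}\label{overlap}
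There is \(L\) such that \(|\g^{-1}\eta|\le L\) whenever \(|\g|=|\eta|\) and \(B(\g)\cap B(\eta)\ne\emptyset\).
\end{lemma}

\begin{proof}
Suppose not. Then there are \(\g_n,\eta_n\) with \(|\g_n|=|\eta_n|\) and points
\[\g_nf_n=\eta_nf_n'\in B(\g_n)\cap B(\eta_n),\]
such that \(h_n=\g_n^{-1}\eta_n\) satisfies \(|h_n|\to\infty\). In particular \(|\g_n|=|\eta_n|\to\infty\). Pass to a subsequence along which
\[\g_n^{-1}\to x\in\pp\G,\qquad\eta_n^{-1}\to y\in\pp\G,\qquad f_n\to f,\qquad f_n'\to f'.\]
By lemma \ref{boxlemma}(a), \(f\) is transverse to \(x\) and \(f'\) is transverse to \(y\).

Since \(|\g_n|=|\eta_n|\), the Gromov products \((\g_n^{-1},h_n)\) and \((\eta_n^{-1},h_n^{-1})\) are both equal to \(|h_n|/2\). By (H1), \(h_n\to x\) and \(h_n^{-1}\to y\). Lemma \ref{boxlemma}(b), applied to \(h_n\) and \(f_n'\), gives \(f_n=h_nf_n'\to\xi_I(x)\). So \(\xi_I(x)=f\) is transverse to \(x\), which contradicts (\ref{transverse}).
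\end{proof}

\begin{proof}[Proof of proposition \ref{packing}]
Let \(\vol\) be the Riemannian volume on \(\F_I\). The Jacobian of \(\varphi\) has a positive lower bound on \([-1,1]^{S(I)}\), so (\ref{rectangle}) gives \(v_p(\g)\le C_1\vol(B(\g))\) with \(C_1\) independent of \(\g\). By lemma \ref{overlap}, a point of \(\F_I\) belongs to at most \(C_2=\#\{h\in\G:|h|\le L\}\) of the boxes \(B(\g)\) with \(|\g|=n\). Therefore
\[\sum_{|\g|=n}v_p(\g)\le C_1\sum_{|\g|=n}\vol(B(\g))\le C_1C_2\vol(\F_I).\qedhere\]
\end{proof}

\section{Shadows and proof of proposition \ref{covering}}

Here \(\rho\) is \(I\)-Anosov, and we write \(D=\dim\F_I\).

\begin{lemma}\label{shadow}
There is \(R\) such that \(\xi_I(x)\in B_I(\g,R)\) whenever \(\g\) lies on a geodesic ray from \(e\) to \(x\in\pp\G\) and \(|\g|\ge R\).
\end{lemma}

\begin{proof}
Suppose not. Then for every \(n\) there are \(x_n\in\pp\G\) and \(\g_n\) on a geodesic ray from \(e\) to \(x_n\), with \(|\g_n|\ge n\) and \(\xi_I(x_n)\notin B_I(\g_n,n)\). Pass to a subsequence along which \(\g_n^{-1}\to y\) and \(\g_n^{-1}x_n\to z\). The translated rays join \(\g_n^{-1}\) to \(\g_n^{-1}x_n\) and pass through \(e\), so \(y\ne z\) by (H2). The flags \(f_n=\xi_I(\g_n^{-1}x_n)\) converge to \(\xi_I(z)\), which is transverse to \(y\) by (\ref{transverse}). By lemma \ref{boxlemma}(a), there is \(R\) such that \(\xi_I(x_n)=\g_nf_n\in B_I(\g_n,R)\) for all large \(n\). This is a contradiction once \(n\ge R\).
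\end{proof}

\begin{proof}[Proof of proposition \ref{covering}]
Fix \(R\) as in lemma \ref{shadow}. Let \(\e<1\) be so small that \(\G_\e\) contains none of the finitely many elements of length less than \(R\).

Let \(x\in\pp\G\) and let \((\g_n)_{n\ge0}\) be a geodesic ray from \(e\) to \(x\). We have \(\tau(\g_0)=1\), and \(\tau(\g_n)\to0\) by (\ref{anosov}). The function \(1/\tau(\g)=\|\rho(\g)\|\,\|\rho(\g)^{-1}\|\) is submultiplicative, so \(\tau(\g_n)\le A\,\tau(\g_{n+1})\). Hence the last \(\g_n\) with \(\tau(\g_n)\ge\e\) belongs to \(\G_\e\), and lemma \ref{shadow} gives
\[\La_I\subset\bigcup_{\g\in\G_\e}B_I(\g,R).\]

Let \(\g\in\G_\e\). Every side of the rectangle in (\ref{rectangle}) has length at least \(2R\tau(\g)\ge2R\e\). The rectangle can thus be cut into \(O(\e^{-D}v_I(\g))\) pieces of diameter at most \(\e/(2\lambda)\), where \(\lambda\) is a Lipschitz constant for \(\varphi\) on \([-R,R]^{S(I)}\). The implied constant depends neither on \(\g\) nor on \(\e\). The image of each piece under \(k_\g\varphi\) lies in a ball of radius \(\e\). Summing over \(\g\in\G_\e\) proves the proposition.
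\end{proof}

\begin{thebibliography}{GGKW17}

\bibitem[Ben97]{Ben97}
Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem[BPS19]{BPS19}
J.~Bochi, R.~Potrie and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem[Can21]{Can21}
R.~D.~Canary, \emph{Anosov representations: informal lecture notes}, 2021.

\bibitem[Fal88]{Fal88}
K.~J.~Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 339--350.

\bibitem[GdlH90]{GdlH90}
\'E.~Ghys and P.~de~la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. \textbf{83}, Birkh\"auser, 1990.

\bibitem[GGKW17]{GGKW17}
F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. \textbf{21} (2017), 485--584.

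\bibitem[JLPX23]{JLPX23}
Y.~Jiao, J.~Li, W.~Pan and D.~Xu, \emph{On the dimension of limit sets on \(\mathbb{P}(\R^3)\) via stationary measures: variational principles and applications}, arXiv:2311.10262.

\bibitem[KLP18]{KLP18}
M.~Kapovich, B.~Leeb and J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. \textbf{22} (2018), 3827--3923.

\bibitem[KOW23]{KOW23}
D.~M.~Kim, H.~Oh and Y.~Wang, \emph{Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups}, arXiv:2306.06846.

\bibitem[Lab06]{Lab06}
F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[LL25]{LL25}
F.~Ledrappier and P.~Lessa, \emph{Dimension gap and variational principle for Anosov representations}, J. \'Ec. polytech. Math. \textbf{12} (2025), 71--100. Statement numbers refer to arXiv:2310.13465.

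\bibitem[PSW23]{PSW23}
M.~B.~Pozzetti, A.~Sambarino and A.~Wienhard, \emph{Anosov representations with Lipschitz limit set}, Geom. Topol. \textbf{27} (2023), 3303--3360.

\bibitem[Sul79]{Sul79}
D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 171--202.

\bibitem[Yao26]{Yao26}
Z.~Yao, \emph{Hausdorff dimension of Anosov subgroups' limit sets with special self-affine complexity}, arXiv:2604.18365.

\end{thebibliography}

\end{document}
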